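\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\fc}[3]{\langle #1\,|\,#2\,|\,#3\rangle}
\newcommand{\s}{{\ast}}

\title{\bf The 30-vertex triangulation of $\CP^3$ from a height function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Bagchi and Datta found a 124-vertex simplicial
subdivision of $S^2_4\times S^2_4\times S^2_4$ whose quotient by the symmetric
group $S_3$ is a 30-vertex triangulation of $\CP^3$. We give a short proof of
their theorem, for the same complex. After splitting off the diagonal, we give a
vertex height 1 if its three coordinates are distinct and height 0 otherwise. An
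exchange argument determines the resulting subdivision in all dimensions at once.
Its cells are joins of points, squares and prisms, apart from faces of copies of one
polytope with ten vertices. Cutting these cells by three simple rules gives the
complex of Bagchi and Datta. The proof uses no bistellar moves and no computer. It
also extends their subdivision, without new vertices, to the product of three solid
tetrahedra.

\medskip
{\small\noindent{\em MSC 2020:} 57Q15, 52B70, 57M60.

\noindent{\em Keywords:} Triangulated manifolds; Complex projective space;
Symmetric power; Regular subdivision.}

\section{Main Results}

Let $T\subset\mathbb R^4$ be the tetrahedron spanned by the unit vectors, and name
its vertices by the \emph{letters} $1,2,3,4$. A point of $T^3$ is a non-negative
$3\times4$ matrix whose rows $a,b,c$ each sum to 1. The vertices of $T^3$ are the
\emph{words} $ijk$, written $x_{ijk}$ in \cite{BD}. A sum of words always means a
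sum of matrices. We write $\fc ABC$ for the face consisting of the matrices whose
rows are supported on the sets of letters $A,B,C$. The faces with
$|A|,|B|,|C|\le3$ form the complex $W=S^2_4\times S^2_4\times S^2_4$. The group
$G=S_3\times A_4$ acts on $T^3$, with $S_3$ permuting positions and $A_4$ permuting
letters.

\medskip
\noindent{\bf Description of $\Sigma=(S^2\times S^2\times S^2)_{124}$.}
The vertices are the 64 words, the 24 centres $v_{pqr}$ of the cubes
$\fc{qr}{pr}{pq}$ with $p,q,r$ distinct, and 36 points $u_{st}$. For
$t=1,\dots,6$, the point $u_{1t}$ is the centre of $\fc{ij}{jk}{kl}$, where
\[
ijkl=1234,\ 2314,\ 2431,\ 3124,\ 3241,\ 2143
\]
respectively. If $u_{1t}$ has rows $(a,b,c)$, then $u_{2t},\dots,u_{6t}$ have rows
$(c,a,b)$, $(b,c,a)$, $(c,b,a)$, $(a,c,b)$, $(b,a,c)$. Reversing $ijkl$ thus adds 3
to $s$ modulo 6. Applying $(123)$ and $(124)$ to the six displayed permutations
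shows that $G$ acts on the $u_{st}$ by the formulas of \cite[\S1]{BD}. We shall meet
five of these points:
\begin{equation}\label{mid}
\begin{gathered}
2u_{11}=133+224,\qquad 2u_{22}=121+433,\qquad 2u_{65}=221+434,\\
2u_{61}=313+224,\qquad 2u_{12}=211+334 .
\end{gathered}
\end{equation}

The facets of $\Sigma$ are the $G$-images of the 149 simplices in Table~1. In the
middle column, $\{p,q\}$ means ``take one of $p,q$'' and $(p_1,\dots,p_n)$ means
``take two consecutive terms''. Adjoin the words named at the head of the block.
If the resulting simplex contains both words of one of the sums in (\ref{mid}),
replace it by its two halves, obtained by substituting the midpoint for either
word.

The last column gives the places of these simplices in the list of
\cite[\S1]{BD}, read line by line. For example, the first row gives
$111\;121\;133\;223\;424\;123\;124$, which is no.~74, and
$111\;121\;133\;223\;424\;124\;224$, whose halves are nos.~39 and 42. The faces and
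the labels in the first column are explained in Section~3. All references to
\cite{BD} are to its arXiv version.

\begin{table}[p]
\centering\footnotesize
\begin{tabular}{lll}
\hline
\multicolumn{3}{l}{{\bf Block I: adjoin $111$.}}\\
\multicolumn{3}{l}{Face $\fc{124}{23}{134}$}\\
$12\s$ & $121\;133\;223\;424\;(123,124,224)$ & 39, 42, 74\\
$1\s4$ & $131\;133\;224\;424\;(121,124,134,434)$ & 27--29, 34--36\\
$\s34$ & $131\;224\;233\;434\;(133,134,234)$ & 37, 41, 72\\
$23\s$ & $131\;224\;233\;434\;(221,231,234)$ & 67, 68, 73\\
$\s31$ & $131\;221\;433\;434\;(233,231,431)$ & 63, 65, 69, 70\\
$4\s1$ & $131\;221\;424\;433\;(434,431,421,121)$ & 55, 57, 64, 66, 71\\
$42\s$ & $121\;221\;424\;433\;(421,423,223)$ & 56, 58, 61, 62\\
$\s23$ & $121\;133\;223\;424\;(123,423,433)$ & 59, 60, 75\\
central & $u_{11}\;u_{22}\;\{133,221\}\;\{131,223\}\;(433,233,v_{312},121)$ & 1--12\\
central & $u_{11}\;u_{65}\;\{224,433\}\;\{233,424\}\;(221,223,v_{342},434)$ & 13--24\\
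central & $u_{11}\;131\;434\;\{233,424\}\;(224,221,433,133)$ & 30--32, 38, 43--46, 51, 52\\
central & $u_{11}\;121\;424\;\{131,223\}\;(224,221,433,133)$ & 25, 26, 33, 40, 47--50, 53, 54\\
\hline
\multicolumn{3}{l}{{\bf Block II: adjoin $111$ and $333$.}}\\
\multicolumn{3}{l}{Face $\fc{123}{123}{4}$}\\
 & $114\;224\;334\;(124,134,234,214)$ & 76--78\\[2pt]
\multicolumn{3}{l}{Face $\fc{12}{123}{34}$}\\
$12\s$ & $114\;133\;223\;(113,123,124,224)$ & 79, 82, 86, 89\\
$1\s4$ & $114\;133\;224\;(124,134)$ & 81, 85\\
$\s34$ & $114\;224\;233\;(133,134,234)$ & 80, 83, 87\\
$2\s4$ & $114\;224\;233\;(234,214)$ & 94\\
$21\s$ & $114\;223\;233\;(224,214,213,113)$ & 91--93\\
central & $114\;133\;223\;233\;\{113,224\}$ & 84, 88, 90\\[2pt]
\multicolumn{3}{l}{Face $\fc{2}{123}{134}$}\\
$21\s$ & $211\;223\;233\;(224,214,213)$ & 96, 97\\
$2\s4$ & $211\;224\;233\;(234,214)$ & 98\\
$23\s$ & $211\;224\;233\;(221,231,234)$ & 99, 100\\
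central & $211\;221\;223\;224\;233$ & 95\\[2pt]
\multicolumn{3}{l}{Face $\fc{23}{12}{134}$}\\
$21\s$ & $211\;223\;313\;(224,214,213)$ & 101, 107, 108\\
$\s14$ & $224\;311\;313\;(211,214,314)$ & 111, 112, 114, 115\\
$3\s4$ & $224\;311\;323\;(313,314,324)$ & 104, 113, 116\\
$32\s$ & $224\;311\;323\;(324,321,221)$ & 102, 103\\
central & $u_{61}\;\{223,311\}\;\{211,323\}\;(224,221,v_{132},313)$ & 105, 106, 109, 110, 117--124\\[2pt]
\multicolumn{3}{l}{Face $\fc{23}{123}{14}$}\\
$23\s$ & $211\;224\;331\;(221,231,234,334)$ & 125, 128, 132, 135\\
$2\s4$ & $211\;224\;334\;(234,214)$ & 127, 131\\
$\s14$ & $224\;311\;334\;(211,214,314)$ & 126, 129, 133\\
$3\s4$ & $224\;311\;334\;(314,324)$ & 140\\
$32\s$ & $224\;311\;331\;(334,324,321,221)$ & 137--139\\
central & $211\;224\;311\;331\;\{221,334\}$ & 130, 134, 136\\
\hline
\multicolumn{3}{l}{{\bf Block III: adjoin $111$, $222$ and $333$.}}\\
\multicolumn{3}{l}{Face $\fc{1}{123}{23}$}\\
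 & $122\;133\;(123,113,112,132)$ & 141--143\\[2pt]
\multicolumn{3}{l}{Face $\fc{12}{13}{23}$}\\
 & $132\;112\;133\;232$ \ and \ $213\;113\;212\;233$ & 146, 147\\
central & $v_{321}\;112\;133\;\{113,232\}$ \ and \ $v_{321}\;113\;212\;\{112,233\}$ & 144, 145, 148, 149\\
\hline
\end{tabular}
\caption{The facets of $\Sigma$ modulo $G$.}
\end{table}

\medskip
\noindent{\bf Description of $\CP^3_{30}$.} This is the complex $\Sigma/S_3$. Its
vertices are the $S_3$-orbits of vertices of $\Sigma$, and its faces are the images
of the faces of $\Sigma$. There are 20 orbits of words, 4 orbits of points
$v_{pqr}$ and 6 orbits of points $u_{st}$.

\medskip
We prove the following theorem of Bagchi and Datta \cite[Theorem 1]{BD}. Good
actions are defined in Section~2.2.

\begin{theo}\label{T1}
$(a)$ The convex hulls of the faces of $\Sigma$ form a simplicial subdivision of
$W$. Hence $\Sigma$ is a combinatorial triangulation of $S^2\times S^2\times S^2$.

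$(b)$ The $S_3$-action on $\Sigma$ is good, and $\CP^3_{30}$ triangulates $\CP^3$.
\end{theo}

The argument gives slightly more.

\begin{theo}\label{T2}
This subdivision extends, without new vertices, to a $G$-invariant simplicial
subdivision $X$ of the $9$-polytope $T^3$ on which the $S_3$-action is good. The
complex $X$ is the join of the tetrahedron $\Delta=111\;222\;333\;444$ with a
$5$-dimensional complex.
\end{theo}

The proof in \cite{BD} subdivides the skeleta of $W$ one dimension at a time, with
a separate treatment of each orbit of cells. Its hardest steps produce subdivisions
with 24 and 75 simplices by sequences of local moves, verified in coordinates. We
replace this induction by one exchange argument (Lemma~\ref{coarse}) and the facets
of one small polytope (Lemma~\ref{central}). Table~1 is used only at the end, to
identify the result with $\Sigma$.

The complex, its symmetry group, the positions of its vertices and the notion of a
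good action are all from \cite{BD}. Lemmas~\ref{cone} and \ref{quot} are standard
facts which also appear there in some form, and we include their short proofs. The
join with the diagonal and the parity rule for squares occur, for two factors, in
\cite{BD2}, where the role of our 5-dimensional complex is played by the
icosahedron. Studying regular subdivisions through linear relations among vertices
is a familiar method \cite{St}.

Any triangulation of $\CP^3$ has at least 17 vertices \cite{AM}. The computer
reduction of $\CP^3_{30}$ to 18 vertices is a separate result of \cite{BD}, which we
do not revisit. Datta and Spreer \cite{DS} have since triangulated every $\CP^n$ by
subdividing a different cellulation of $(S^2)^n$, with many more vertices when $n=3$.

\section{Preliminaries and some basic results}

\subsection{Polytopal complexes and their subdivisions}

We write $\ast$ for the join. The faces of a join of polytopes are the joins of
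their faces, and triangulations of the factors join to a triangulation of the whole.

We use the following standard facts about \emph{regular subdivisions}
\cite[Chapter 2]{DRS}. Let $h$ be a real function on the vertices of a polytope $F$.
For each affine function $\ell$ with $\ell\le h$ on the vertices, take the convex
hull of the vertices where $\ell=h$. These \emph{cells} form a polytopal subdivision
of $F$. On a face of $F$ it induces the subdivision defined by the restriction of
$h$. So a function on the vertices of a polytopal complex subdivides the whole
complex. If $w_1,\dots,w_m$ are vertices of one cell and $w'_1,\dots,w'_m$ are
vertices of $F$, then evaluating $\ell$ gives
\begin{equation}\label{exch}
\sum w_i=\sum w_i'\quad\Longrightarrow\quad\sum h(w_i)\le\sum h(w'_i).
\end{equation}

\begin{lemma}\label{cone}
Let $K$ be a simplicial subdivision of the boundary complex of a polytope $P$. Let
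$z$ be an interior point of $P$ or a vertex of $K$. Suppose that on each facet of
$P$ containing $z$, the complex $K$ is a cone with apex $z$. Then coning from $z$
the part of $K$ in the faces that miss $z$ gives a simplicial subdivision of $P$
extending $K$.
\end{lemma}

\begin{proof}
The points where rays from $z$ leave $P$ are exactly the points of the faces that
miss $z$. So the cone subdivides $P$. If $K$ is $z\ast L$ on a facet $E$, then $|L|$
is the set where rays from $z$ leave $E$, that is, the union of the faces of $E$
that miss $z$. Hence the two subdivisions of $E$ agree.
\end{proof}

\subsection{Group actions and quotients}

\begin{defn}[\cite{BD}]
A simplicial action of a finite group $H$ on a complex $K$ is \emph{good} if any two
distinct vertices $x,y$ in one orbit are non-adjacent, and some element of $H$ takes
$x$ to $y$ and fixes all their common neighbours.
\end{defn}

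A good action remains good on an invariant subcomplex.

\begin{lemma}\label{quot}
If the action is good, then $|K/H|$ is homeomorphic to $|K|/H$.
\end{lemma}

\begin{proof}
The quotient map $q$ is injective on each simplex. Suppose that
$q(\sigma)=q(\sigma')$, and replace $\sigma$ by a translate for which
$\sigma\cap\sigma'$ is as large as possible. If $\sigma\ne\sigma'$, choose
$x\in\sigma\setminus\sigma'$ and $y\in\sigma'$ in the same orbit. The vertices of
$\sigma\cap\sigma'$ are common neighbours of $x$ and $y$, so goodness lets us
enlarge the intersection, a contradiction. Thus the fibres of $|K|\to|K/H|$ are the
orbits. The induced continuous bijection $|K|/H\to|K/H|$ is a homeomorphism by
compactness.
\end{proof}

\begin{lemma}\label{crit}
Let $S_3$ act on $K$ so that no vertex stabiliser has order $3$. Suppose that no
edge joins two vertices of one orbit, and that the edges between any two vertex
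orbits form at most one orbit. Then the action is good.
\end{lemma}

\begin{proof}
Let $x\ne y$ lie in one orbit. Only the common neighbours $z$ that are not fixed by
all of $S_3$ matter. For such a $z$, some $g$ takes the edge $xz$ to $yz$. Then
$gx=y$ and $gz=z$, so $g$ is a transposition. At most one transposition takes $x$ to
$y$, since otherwise a 3-cycle, and hence all of $S_3$, would fix $x$. So $g$ does
not depend on $z$.
\end{proof}

Finally, multiplication of binary linear forms gives a continuous surjection
$(\CP^1)^3\to\CP^3$. Its fibres are the $S_3$-orbits, by unique factorisation. Hence
$|W|/S_3\cong(S^2)^3/S_3\cong\CP^3$.

\section{Proofs}

A word is \emph{constant}, \emph{double} or \emph{rainbow} according as it has one,
two or three different letters. A double word has \emph{type} $[ij]$ if it contains
$i$ twice and $j$ once. A letter is \emph{repeated} at a point of $T^3$ if its
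column has exactly two non-zero entries. The position of the zero is then the
\emph{gap} of that letter. For instance, $133$ has type $[31]$ and gap 1.

Two double words of types $[ij]$ and $[kl]$ form a \emph{marked pair} if $ijkl$ is
an even permutation of $1234$ and their gaps differ. The marked pairs form one
$G$-orbit, and their midpoints are the 36 points $u_{st}$. The $S_3$-orbit of such a
midpoint is determined by its two repeated letters $i,k$.

For a non-constant map $\phi:\{1,2,3,4\}\to\{1,2,3\}$, let $F_\phi$ be the
5-dimensional face of $T^3$ on which, for each $i$, column $i$ vanishes in position
$\phi(i)$. Let $Y$ consist of the $F_\phi$ and their faces. So $|Y|$ is the set of
matrices with a zero in every column. In $F_\phi$, the gap of a repeated letter $i$
is $\phi(i)$. The face $F_\phi$ contains no constant word. It contains one word of
type $[ij]$ if $\phi(i)\ne\phi(j)$, and none otherwise.

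\medskip
\noindent{\bf A sketch of the proof.} Lemma~\ref{join} reduces the problem to $Y$.
Let $Y'$ be the regular subdivision of $Y$ given by
\[
h=1\text{ on rainbow words},\qquad h=0\text{ on double words}.
\]
We find its cells in Lemmas~\ref{coarse} and \ref{central}, and refine it to a
simplicial complex $Z$ in Lemma~\ref{fine}. Lemma~\ref{edges} gives goodness. We then
read off the facets of $\Delta\ast Z$ that lie in $W$.

\begin{lemma}\label{join}
If $Z$ is a simplicial subdivision of $Y$, then $\Delta\ast Z$ is a simplicial
subdivision of $T^3$. Its maximal simplices in a $6$-face $\fc ABC$ of $W$ are found
as follows. Delete each $i\in A\cap B\cap C$ from one of $A,B,C$, take a maximal
simplex of $Z$ in the resulting face, and adjoin the words $iii$ for these $i$.
\end{lemma}

\begin{proof}
Every $p\in T^3$ is uniquely a convex combination of the words $iii$ and a point of
$|Y|$: the coefficient of $iii$ must be the least entry in column $i$. All terms with
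positive coefficient lie in every face that contains $p$. Finally, the faces obtained
by the stated deletions all have the same dimension, and their union is
$\fc ABC\cap|Y|$.
\end{proof}

Let $\Pi$ be the prism with triangles $223\;123\;113$ and $224\;124\;114$. Let $R$ be
the convex hull of $\Pi$ and the words
\[
121,\quad122,\quad133,\quad144,\quad323,\quad424 .
\]
Among the twelve vertices, these six are the only ones with non-zero coordinate
$c_1,c_2,b_3,b_4,a_3,a_4$, respectively. So $R$ is the join of $\Pi$ with a
5-simplex.

The group $G$ is transitive on rainbow words. The stabiliser of $123$ is generated by
\[
\rho:ijk\mapsto k'i'j',\qquad\text{where }1'=2,\ 2'=3,\ 3'=1,\ 4'=4 .
\]
The rainbow vertices of $R$ are $123$ and $124$. The stabiliser of this pair is
generated by the element $\tau$ that swaps the first two positions and applies
$(12)(34)$, and $\tau$ preserves $R$. Hence any two rainbow words that differ in one
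position belong to exactly one $G$-image of $R$. We label that image by their common
pattern, so that $R$ has label $12\s$. The images containing $123$ are $R$, $\rho R$
and $\rho^2R$.

The \emph{central cell} of a face of $Y$ is the convex hull of its double words.

\begin{lemma}\label{coarse}
The cells of $Y'$ in $F_\phi$ are the faces of the central cell and of the polytopes
$gR\cap F_\phi$, $g\in G$.
\end{lemma}

\begin{proof}
The function $\ell=0$ shows that the central cell is a cell. The function
$\ell=a_1+b_2-c_1-c_2-1$ is at most $h$ on all non-constant words, with equality
exactly at the twelve vertices of $R$. So $R\cap F_\phi$ is a cell, and by symmetry
so is $gR\cap F_\phi$.

It remains to show that a cell $C\subseteq F_\phi$ containing $123$ lies in some
$\rho^nR$. Exchanging letters in the same position between words of $F_\phi$ gives
words of $F_\phi$ with the same sum. By (\ref{exch}), no such exchange among vertices
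of $C$ can reduce the number of rainbow words.

Let $w$ be a vertex of $C$. Suppose that a letter $i\le3$ is \emph{misplaced} in $w$,
that is, it occurs in a position $r\ne i$. Exchanging the $r$-th letters of $123$ and
$w$ makes $123$ double, so it must turn $w$ from double to rainbow. Thus $i$ is the
repeated letter of $w$. Since $123\in F_\phi$, its gap $\phi(i)$ is not $i$, so $i$
occupies positions $i$ and $r$ in $w$. The remaining letter of $w$ is not repeated,
and so is not misplaced. Including the words with no misplaced letter, we find that
$w$ is one of the following.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
no 4: & $123,113,121,122,133,223,323$ & 4 in position 1 only: & $423,422,433$\\
4 twice: & $144,424,443$ & 4 in position 2 only: & $143,141,343$\\
 & & 4 in position 3 only: & $124,114,224$
\end{tabular}
\end{center}
The words in this list with no 4, or with a 4 in position 3, are exactly the vertices
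of $R$. So we are done if all vertices of $C$ that contain a 4 have one in a common
position.

Suppose they do not. After applying a power of $\rho$ we may assume $\phi(4)=1$. Then
$C$ contains one of $143,141,343$ and one of $124,114,224$. Move both 4's into $123$,
which becomes $144$. The other two words become $123,121,323$ and $123,113,223$
respectively, and keep their heights. This contradicts (\ref{exch}).
\end{proof}

Up to $G$ there are three faces $F_\phi$, according as the fibres of $\phi$ have
sizes $(3,1)$, $(2,2)$ or $(2,1,1)$. They are
\[
\fc{123}{1234}{4},\qquad\fc{12}{1234}{34},\qquad D=\fc{124}{23}{134}.
\]
The central cell $Q$ of $D$ has ten vertices, and they satisfy
\begin{equation}\label{oct}
\begin{aligned}
121+233&=131+223=133+221=2v_{312},\\
424+233&=434+223=433+224=2v_{342}.
\end{aligned}
\end{equation}
Let $O$ and $O'$ be the convex hulls of the words in the first and second lines.

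\begin{lemma}\label{central}
The central cells of the first two faces are a simplex and a join of two squares.
The polytopes $O,O'$ are octahedra. The facets of $Q$ are the four pyramids
\[
O\ast224,\qquad O\ast433,\qquad O'\ast133,\qquad O'\ast221
\]
and the twelve joins $K\ast y\ast y'$, where $y\in\{133,221\}$, $y'\in\{224,433\}$,
and $K$ is the triangle $233\;131\;434$, the triangle $223\;121\;424$ or the square
with vertices $121,131,424,434$.
\end{lemma}

\begin{proof}
The double words of the first face are $114,224,334,144,244,344$, which are affinely
independent. Those of the second form the squares $\{113,114,223,224\}$ and
$\{133,233,144,244\}$. These lie in the parallel hyperplanes $b_1+b_2=1$ and
$b_1+b_2=0$ and have no direction in common, so they span a join.

The words $121,424,133,224,233,223$ are affinely independent, as one sees from the
coordinates $c_1,a_4,a_1,c_4$ in turn. So (\ref{oct}) generates all affine relations
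among the vertices of $Q$. In particular $O,O'$ are octahedra. Also, every relation
gives equal coefficients to $133$ and $221$, and to $224$ and $433$. Hence the sixteen
listed polytopes are indeed joins. Each is a face, because the function equal to 0 on
its vertices and 1 on the other vertices of $Q$ respects (\ref{oct}). None contains
another.

Conversely, let $f\ge0$ be a non-zero affine function on $Q$. If $f(v_{312})=0$, then
$f$ vanishes on $O$ and $f(v_{342})>0$. So $f$ is positive at $424$, at $434$, and at
one of $224,433$ at least, and its zero set lies in a listed pyramid. The case
$f(v_{342})=0$ is the same. Otherwise $f$ vanishes on at most one word of each of the
six sums in (\ref{oct}). Its zero set then lies in one of the twelve joins, or in the
hull of some $233,223,y,y'$, which is contained in $O\ast y'$.
\end{proof}

The marked pairs in $Q$ are those with midpoints $u_{11},u_{22},u_{65}$. Each of the
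four pyramids contains exactly one of them. The point $u_{11}$ lies in two pyramids,
and $u_{22},u_{65}$ lie in one each.

Every square of double words found above has vertices of types $[ij],[il],[kj],[kl]$
with a common gap. Exactly one of its diagonals joins types that concatenate to an
even permutation. We call it the \emph{even diagonal}.

\begin{lemma}\label{fine}
The following rules define a $G$-invariant simplicial subdivision $Z$ of $Y'$. Its
vertices are the non-constant words and the points $u_{st}$, $v_{pqr}$.
\begin{enumerate}
\item Cut each square of double words along its even diagonal. Cut $\Pi$ into the
three tetrahedra $114\;223\;(113,123,124,224)$, and its $G$-images correspondingly.
By taking joins, triangulate every cell that has no octahedral face.
\item In the complex so obtained, bisect every edge that joins a marked pair.
\item Cone each octahedron from its centre. Then cone each pyramid over an octahedron
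from the midpoint of its marked pair. Then cone each $gQ$ from $gu_{11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{coarse} and \ref{central}, a cell with no octahedral face is a join of
points, squares and images of $\Pi$. The other cells are those in rule~3.

Rule~1 uses the usual staircase triangulation of a prism. It is preserved by $\tau$,
and it cuts the square $\{113,114,223,224\}$ along the even diagonal $114\;223$. The
other two squares of $\Pi$ contain $123$ and $124$, so they lie in no other image of
$\Pi$. Every square is therefore cut in just one way, and the triangulations agree on
common faces.

The marked pairs in a face $F_\phi$ are disjoint, since the type $[ij]$ determines its
partner $[kl]$. So the bisections in rule~2 commute. A simplex containing a marked
pair becomes a cone with apex at the midpoint of that pair.

For rule~3 we apply Lemma~\ref{cone}. In a pyramid, the facets containing the chosen
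midpoint are bisected tetrahedra. In $Q$, the facets containing $u_{11}$ are
$O\ast224$, $O'\ast133$ and the three joins $K\ast133\ast224$. The first two have just
been coned from $u_{11}$, and the others are cones from $u_{11}$ by rule~2. So the
lemma applies each time. Since $u_{11}$ is the only marked midpoint in two pyramids of
$Q$, the apex $gu_{11}$ depends only on $gQ$. Thus all three rules are $G$-invariant.
\end{proof}

\begin{lemma}\label{edges}
No edge of $Z$ joins two vertices of one $S_3$-orbit, and the edges between any two
vertex orbits form at most one $S_3$-orbit.
\end{lemma}

\begin{proof}
A vertex that is not a rainbow word is determined by its orbit and the gaps of its
repeated letters. So $F_\phi$ contains at most one vertex from each such orbit, and no
edge lies within such an orbit. These vertices of $F_\phi$, and hence the edges between
them, lie in its central cell.

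We consider in turn the edges at a rainbow word, at a point $v_{pqr}$, at a point
$u_{st}$, and between double words. Each case ignores the edges already treated. In the
first three cases, $G$ is transitive on the vertices in question and normalises $S_3$.
So it suffices to show that one such vertex and its neighbours lie in distinct
$S_3$-orbits.

\smallskip
\noindent\emph{Case 1: the word $123$.} By rules 1 and 2, its neighbours in $R$ are
among the vertices of $R$ other than $224$ and the midpoints of $113\;424$ and
$144\;323$. Applying $\rho$, we see that all its neighbours are among the twelve double
words
\[
113,122,323;\qquad121,223,133;\qquad114,422,343;\qquad144,424,443,
\]
the rainbow words $124,423,143$, and the midpoints of $113\;424$, $122\;443$ and
$323\;144$. The double words have twelve different types. The three rainbow words and
$123$ have different sets of letters. The midpoints have repeated letters
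$\{1,4\},\{2,4\},\{3,4\}$. So all the orbits are distinct.

\smallskip
\noindent\emph{Case 2: the centre $v$ of an octahedron.} By rule~3, each neighbour of
$v$ lies in a pyramid over that octahedron. By the list in Lemma~\ref{central}, the
letters repeated at a vertex of $Z$ in such a pyramid are also repeated at $v$, and so
have the same gaps. Hence a neighbour of $v$ is determined by its orbit.

\smallskip
\noindent\emph{Case 3: the point $u_{11}$.} It lies in four faces $F_\phi$, namely
\[
D,\qquad\fc{12}{1234}{34},\qquad\fc{12}{234}{134},\qquad\fc{124}{123}{34}.
\]
The face $D$ contains one double word of each type except $[14]$ and $[41]$. It also
contains $u_{11},u_{22},u_{65}$, with repeated letters $\{2,3\},\{1,3\},\{2,4\}$. We
look for neighbours outside $D$.

In the second face the even diagonals are $114\;223$ and $144\;233$, so the only new
neighbours are $114$ and $144$.

The third face is $\rho^{-1}D$, and $\rho^{-1}u_{22}=u_{11}$. The square facets of $Q$
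contain the even diagonal $131\;424$, so $434$ is not adjacent to $121$. By
Lemma~\ref{central}, the neighbours of $u_{22}$ in $Q$ are therefore $424$, $u_{11}$ and
vertices in $O\ast433$. Now $\rho^{-1}(O\ast433)=O\ast224\subset D$. So the new
neighbours are $\rho^{-1}424=144$ and $\rho^{-1}u_{11}$, which has repeated letters
$\{1,2\}$.

Reversing words and applying $(14)(23)$ fixes $u_{11}$ and takes the third face to the
fourth. So the fourth face contributes $114$ and a midpoint with repeated letters
$\{3,4\}$. Again all the orbits are distinct.

\smallskip
\noindent\emph{Case 4: adjacent double words of types $[ij]$ and $[kl]$ in $F_\phi$.}
The orbit of the edge is determined by the two types and by whether $\phi(i)=\phi(k)$.
We show that the types decide this. If $i=k$, the gaps agree. If $j=k$ or $l=i$, they
differ. Suppose that neither holds. If $j=l$, the gaps agree, since otherwise the
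midpoint of the edge would be a vertex $v_{pqr}$. If $ijkl$ is an even permutation, they
agree, since otherwise the midpoint would be a vertex $u_{st}$. If $ijkl$ is an odd
permutation, they differ, since otherwise the edge would cross the even diagonal of a
square.
\end{proof}

\begin{remark}
Formula (2) of \cite{BD} leaves out the orbit of the edge $123\;124$, which belongs to
facet no.~74. Case~1 includes these edges, and the conclusion is unaffected.
\end{remark}

\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.} Put $X=\Delta\ast Z$. By
Lemmas~\ref{join} and \ref{fine}, this is a $G$-invariant simplicial subdivision of $T^3$
on the 124 given vertices. The constant words are fixed by $S_3$, the double words have
stabilisers of order 2, and the other vertices have trivial stabilisers. So the action on
$X$ is good by Lemmas~\ref{edges} and \ref{crit}.

The simplices of $X$ in $|W|$ subdivide $W$. We check that they form $\Sigma$. Up to $G$
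there are three 6-faces of $W$, according as the three omitted letters are distinct, two
equal, or all equal. Apply Lemma~\ref{join} to each.
\begin{itemize}
\item In $\fc{124}{123}{134}$ we adjoin $111$ to simplices in three faces of $Y$. The
stabiliser permutes these faces cyclically, so $D$ represents them. This is Block~I.
\item In $\fc{123}{123}{134}$ we adjoin $111,333$ to simplices in nine faces. Swapping the
first two positions fixes $\fc{123}{123}{4}$ and pairs off the other eight. The five faces
in Block~II represent them.
\item In $\fc{123}{123}{123}$ we adjoin $111,222,333$ to simplices in 18 prisms and 6 cubes.
The stabiliser $S_3\times A_3$ is transitive on each kind. The two faces in Block~III
represent them.
\end{itemize}

Let $F$ be a face in Block I or II. All four letters occur in $F$. If $F$ contains $123$
but not $124$, then no word of $R\cap F$ contains a 4, so $R\cap F$ lies in a proper face of
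$F$. By symmetry, the full-dimensional cells of $Y'$ in $F$ are therefore among the central
cell and the cells $gR\cap F$ for which both rainbow words of $gR$ lie in $F$. By rule~1, the
simplices of the cell with label $ij\s$ are obtained from
\[
iji\;\;ijj\;\;ikk\;\;ill\;\;kjk\;\;ljl\;\;iil\;\;jjk\;\;(iik,\,ijk,\,ijl,\,jjl),
\qquad ijkl\text{ even},
\]
by deleting the words outside $F$. For the other labels, permute the positions. This gives
the rows of Table~1 labelled by patterns, and rule~2 is the halving convention of the table.
In $\fc{123}{123}{4}$ the central cell is only a triangle, and the six patterns give
$114\;224\;334$ joined to the edges of a hexagon. Swapping the first two positions acts
antipodally on this hexagon, and the table lists half of it.

The four central rows of Block~I are the cone from $u_{11}$ over the facets of $Q$ that miss
it. The first two come from $O\ast433$ and $O'\ast221$, and the last two from the joins
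$K\ast y\ast y'$ with $\{y,y'\}\ne\{133,224\}$. The central cells of the last four faces in
Block~II are, in order, the join of a square and an edge, a simplex, a pyramid over an
octahedron, and again the join of a square and an edge. Lemma~\ref{fine} gives the rows shown.

In Block~III the letter 4 is absent. By Lemma~\ref{coarse}, each rainbow word then gives one
tetrahedron, spanned by that word and its three neighbours in $F$. The central cell of the
prism is the tetrahedron $112\;113\;122\;133$. The central cell of the cube is an octahedron,
coned from $v_{321}$. The stabiliser of the cube rotates $112\to232\to133$ and
$233\to113\to212$, and the table lists one tetrahedron from each of its four orbits on this cone.

Thus $\Sigma$ is the part of $X$ in $|W|$. It subdivides a product of boundaries of tetrahedra,
which is a PL manifold, so it is a combinatorial triangulation of $S^2\times S^2\times S^2$
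\cite[Chapter 2]{RS}. This proves Theorem~\ref{T1}$(a)$ and Theorem~\ref{T2}. The action on the
invariant subcomplex $\Sigma$ is good, and Lemma~\ref{quot} gives
\[
|\CP^3_{30}|=|\Sigma/S_3|\cong|W|/S_3\cong\CP^3 .
\]
This proves Theorem~\ref{T1}$(b)$.\hfill$\Box$

\end{document}
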